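\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\con}{\mathrm{Con}}

\title{Berry's Paradox and a Short Proof of\\ the Second Incompleteness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive G\"odel's second incompleteness theorem directly from Berry's paradox and the three derivability conditions. Like the proof of Kritchman and Raz, ours does not use the fixed point lemma. It also needs no Kolmogorov complexity, no formalized first incompleteness theorem, no counting inside the theory, and no models.

There are two steps. We first add to the theory as many statements of the form ``$A$ is provable'' as consistency allows. If the theory proves its own consistency, provability now behaves so much like truth that Berry's paradox becomes a real contradiction.
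\end{abstract}

A consistent, computably axiomatized theory that contains enough arithmetic, such as Peano Arithmetic (PA) or ZFC, cannot prove its own consistency.\footnote{It is sometimes added that the theory cannot refute its consistency. This needs a further hypothesis, as $\mathrm{PA}+\neg\con(\mathrm{PA})$ shows. It is immediate if $T$ proves no false $\Sigma_1$ sentence, since $\neg\con(T)$ is one.} This is the second incompleteness theorem~\cite{Godel}. Its textbook proof is short, but it rests on the construction of a sentence that asserts its own unprovability. The known ways around that construction replace it with much heavier machinery. We show that one can do without both.

\section*{The First Incompleteness Theorem}

G\"odel obtained his unprovable sentence by substituting the number of a formula into that same formula. The general form of this device is the {\em fixed point lemma}. For the first incompleteness theorem there is a well-known alternative.

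\begin{quote}
{\bf Berry's paradox:} only finitely many numbers have short names, so there is a least number with no short name. But we have just given it one.
\end{quote}

Chaitin~\cite{Chaitin} took a name of $x$ to be a program that prints $x$. Let $K(x)$, the {\em Kolmogorov complexity} of $x$, be the length of the shortest such program. He showed that, for large $L$, the theory proves no statement ``$K(x)>L$'', although almost all of these statements are true. Boolos~\cite{Boolos} used formulas as names. His argument also yields Tarski's theorem on the undefinability of truth; see Ser\'eny~\cite{Sereny} and Salehi~\cite{Salehi}, who also credits Caicedo and Kotlarski.

\section*{The Second Incompleteness Theorem}

Reaching the second theorem along these lines has taken more work. The proofs of Vop\v{e}nka~\cite{Vopenka} and Kikuchi~\cite{Kikuchi} use models. Kotlarski~\cite{Kotlarski} uses rapidly growing functions, and Adamowicz and Bigorajska~\cite{AB} use existentially closed models. Visser~\cite{Visser} takes a maximal consistent set of $\Sigma_1$ sentences, applies the arithmetized Henkin construction twice, and contradicts Tarski's theorem. (Jech's short proof for set theory~\cite{Jech} uses both models and a diagonal sentence.)

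Kritchman and Raz~\cite{KR} found a proof without models. They count the integers $x\le 2^{L+1}$ with $K(x)>L$, and rule out the possible values of this count one after another, as the students rule out days in the surprise examination paradox. Each step uses the fact, quoted from~\cite{Kikuchi}, that Chaitin's theorem can be proved {\em inside} the theory. Coquand~\cite{Coquand} recently gave a machine-checked variant that removes the count. It keeps the induction and the internal Chaitin theorem, for which an interpreter of programs has to be built and verified in arithmetic.

\section*{Our Approach}

Our examination is one in which the teacher wins.

\begin{quote}
{\bf The one-guess examination:} a class has $L$ students. Each student follows a rule that says on which mornings to announce ``the exam is today'', and only the student's first announcement counts. The teacher holds the exam on the first day on which nobody makes a first announcement. Then no student guesses right. In particular, no student can be following the teacher's own rule.
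\end{quote}

Our students are the first $L$ formulas in a list of all formulas. A formula makes an announcement on day $n$ if it is provable of the number $n$, and it {\em names} the day of its first announcement. Since provability can be expressed in arithmetic, the teacher's rule, ``no student names today'', is also a formula. For large $L$ it is one of the students.

This is not yet a contradiction. The teacher acts when the rule is {\em true}, whereas the student acts when it is {\em provable}. To close the gap, we add to the theory a maximal consistent set of statements ``$A$ is provable''. The extended theory decides every statement of this form, and hence every instance of the teacher's rule. Whatever it proves, it declares provable. If it also proves the consistency statement, then whatever it refutes, it declares unprovable. So, according to the extended theory, the student does follow the teacher's rule, which is impossible.

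The idea of a maximal extension comes from~\cite{AB,Visser}, and Visser's proof is the closest to ours. Naming by formulas comes from~\cite{Boolos}. We give the bound $L$ to every formula as an extra argument, as in the version of Kotlarski's argument in~\cite[Section~2.2]{Salehi}; this removes all estimates of length. What we have not found in the literature is that maximizing over provability statements alone suffices to run Berry's paradox directly, with no model or truth predicate in between.

\section*{The Formal Proof}

Let $T$ be a first order theory, in an effectively given language, that contains Robinson's arithmetic~Q.\footnote{For ZFC, read arithmetical formulas and substitutions of numerals as the usual abbreviations, with the displayed quantifiers ranging over $\omega$.} We use the same symbol for a number and its numeral, and $z<x$ stands for $\exists w\,(Sw+z=x)$. We use two basic facts about Q (see~\cite{TMR}).

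\begin{itemize}
\item For every number $n$, Q proves $\forall z\,(z<n\leftrightarrow\bigvee_{k<n}z=k)$. Thus a quantifier bounded by a numeral can be written out as a finite disjunction or conjunction. (The empty disjunction is false and the empty conjunction is true.)
\item Every total computable function $f$ is {\em represented} by a formula $F$: for all numbers $\vec n$, Q proves $\forall w\,(F(\vec n,w)\leftrightarrow w=f(\vec n))$.
\end{itemize}

Let $\pr_T$ be the provability formula of $T$. For a sentence $A$ with G\"odel number $\ulcorner A\urcorner$, write $\Box A$ for $\pr_T(\ulcorner A\urcorner)$, and let $\con(T)$ be $\neg\Box(0=1)$. All that we use about $\pr_T$ is the derivability conditions: for all sentences $A$ and $C$,

\begin{enumerate}
\item[(D1)] if $T\vdash A$ then $T\vdash\Box A$;
\item[(D2)] $T\vdash\Box(A\to C)\to(\Box A\to\Box C)$;
\item[(D3)] $T\vdash\Box A\to\Box\Box A$.
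\end{enumerate}
They hold for the usual provability formulas of PA, ZFC and their computably axiomatized extensions (see~\cite{Lob} and~\cite[Chapter~7]{Rautenberg}). They are also the starting point of~\cite{KR} and of the textbook proof.

\begin{quote}
{\bf Theorem.} {\em If $T$ is consistent, contains {\rm Q}, and satisfies {\rm (D1)--(D3)}, then $T\nvdash\con(T)$.}
\end{quote}

\noindent{\em Proof.} Suppose that $T\vdash\con(T)$.

\paragraph{The extension.}
Starting from $T$, go through all sentences $A$ in turn, and add $\Box A$ as an axiom whenever the result is consistent. The resulting theory $U$ is consistent, since proofs are finite. (The symbol $\Box$ still refers to $T$; the theory $U$ is never arithmetized.) For every sentence $A$:

\begin{enumerate}
\item {\em $U\vdash\Box A$ or $U\vdash\neg\Box A$.}

If $\Box A$ was not added, then the earlier axioms refute it.

\item {\em If $U\vdash A$ then $U\vdash\Box A$.}

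We have $T\vdash C_1\to(\cdots\to(C_r\to A))$ for some added axioms $C_1,\ldots,C_r$. By (D1) and (D2), $T\vdash\Box C_1\to(\cdots\to(\Box C_r\to\Box A))$. Each $C_i$ begins with $\Box$, so $U\vdash\Box C_i$ by~(D3).

\item {\em If $U\vdash\neg A$ then $U\nvdash\Box A$.}

Item~2 gives $U\vdash\Box(A\to 0=1)$. If also $U\vdash\Box A$, then $U\vdash\Box(0=1)$ by (D2). But $U$ is consistent and proves $\con(T)$.
\end{enumerate}

\paragraph{The paradox.}
Let $\varphi_0,\varphi_1,\ldots$ be a computable list of all formulas with free variables among $x,y$. Let $F$ represent the function $(e,n,l)\mapsto\ulcorner\varphi_e(n,l)\urcorner$, and let $P(u,x,y)$ be $\exists w\,(F(u,x,y,w)\wedge\pr_T(w))$. Thus $T\vdash P(e,n,l)\leftrightarrow\Box\varphi_e(n,l)$ for all numbers $e,n,l$. The teacher's rule is the formula
\[
B(x,y)\;\equiv\;\neg\,\exists u<y\;\bigl[\,P(u,x,y)\wedge\forall z<x\;\neg P(u,z,y)\,\bigr].
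\]
Fix any $L$ so large that $B$ is among $\varphi_0,\ldots,\varphi_{L-1}$. Writing out the bounded quantifiers gives, for every number $n$,
\begin{equation}\label{rule}
T\vdash\; B(n,L)\;\leftrightarrow\;\neg\bigvee_{e<L}\Bigl[\,\Box\varphi_e(n,L)\wedge\bigwedge_{k<n}\neg\Box\varphi_e(k,L)\,\Bigr].
\end{equation}

Say that $\varphi_e$ {\em names} $n$ if $n$ is the least number with $U\vdash\Box\varphi_e(n,L)$. A formula names at most one number. So there is a least number $m$ named by none of $\varphi_0,\ldots,\varphi_{L-1}$.

By item~1, $U$ proves the bracket in~(\ref{rule}) if $\varphi_e$ names $n$, and refutes it otherwise. Hence
\[
U\vdash B(m,L),\qquad\mbox{and}\qquad U\vdash\neg B(n,L)\ \mbox{ for all } n<m.
\]
By items~2 and~3,
\[
U\vdash\Box B(m,L),\qquad\mbox{and}\qquad U\nvdash\Box B(n,L)\ \mbox{ for all } n<m.
\]
So $B$ names $m$, contrary to the choice of $m$. \qed

\section*{A Comparison with the Earlier Proofs}

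The proof in~\cite{KR} needs four ingredients beyond the derivability conditions. None of them appears above.

\begin{enumerate}
\item {\em Chaitin's theorem, proved inside $T$.} This requires a programming language described in $T$, a program that searches for proofs, a proof in $T$ that the program is correct, and a bound on its length. We use only Equation~(\ref{rule}), which writes out a definition at fixed numerals.

\item {\em Provable $\Sigma_1$-completeness for the statements ``$K(y)\le L$''.} We use only (D3) itself. The theorem does not even require $\pr_T$ to be a $\Sigma_1$ formula.

\item {\em Counting and the pigeonhole principle inside $T$.} Our $m$ is an ordinary number, chosen outside the theory. It exists because a finite set does not exhaust $\mathbb N$.

\item {\em The induction that eliminates one day at a time.} That induction concerns how many of the statements ``$K(y)\le L$'' can consistently hold together. We pass to a maximal consistent set at once and obtain a single contradiction there.
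\end{enumerate}
Compared with~\cite{Visser}, we keep the maximal set and drop the arithmetized Henkin construction, the models, and the appeal to Tarski's theorem. (One variant of Visser's proof avoids (D3), which we use.)

Finally, the textbook proof has exactly the same hypotheses as ours. It constructs a sentence $G$ with $T\vdash G\leftrightarrow\neg\Box G$, and then reproduces the first incompleteness theorem inside $T$ to obtain $T\vdash\con(T)\to G$. We do neither. Counted in lines, however, the textbook proof is still somewhat shorter, and we do not claim to improve on it in that respect. Our gain over it is the one sought in~\cite{KR}: no formula has to be applied to its own number. As in every argument based on Berry's paradox, some circularity remains, since $B$ is one of the formulas over which it quantifies. But we never need to know which one it is. Among the proofs that avoid G\"odel's self-referential construction, this is the simplest that we know.

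\end{document}
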